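\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem}{Cohomological rigidity problem for generalized Bott manifolds}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\CC}{\underline{\mathbb{C}}}

\begin{document}
\title[Three-stage generalized Bott manifolds]{Cohomological rigidity of three-stage generalized Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S12, 57R22, 14M25}
\keywords{Generalized Bott manifold, toric manifold, cohomological rigidity, sum of line bundles}

\begin{abstract}
A three-stage generalized Bott manifold with successive fibers $\CP^{n_1}$, $\CP^{n_2}$, $\CP^{n_3}$ is determined up to diffeomorphism, among all toric manifolds, by its integral cohomology ring, except possibly when $\max(n_1,n_2)\le n_3\le n_1+n_2-3$.
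\end{abstract}
\maketitle

\section{Introduction}

A \emph{generalized Bott manifold} of type $(n_1,\dots,n_h)$ is the top of a tower
$$B_h\to B_{h-1}\to\cdots\to B_0=\{\text{point}\},$$
where $B_i$ is the projectivization of a sum of $n_i+1$ complex line bundles over $B_{i-1}$. It is a \emph{toric manifold}, that is, a smooth complete toric variety, with second Betti number $h$. It is called a \emph{Bott manifold} when all $n_i=1$. Cohomology has integer coefficients unless otherwise indicated, and ring isomorphisms are graded.

Masuda and Suh \cite{MS} asked whether toric manifolds are determined by their cohomology rings. Fu, Gong, Ivanov and Li \cite{FGIL} recently found counterexamples in every complex dimension at least four, so it remains to find out how far rigidity extends. A basic case is the following; see \cite{survey}.

\begin{problem}
Are two generalized Bott manifolds with isomorphic cohomology rings diffeomorphic?
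\end{problem}

Choi, Masuda and Suh \cite{CMS} gave an affirmative answer for two stages, and Choi and Park \cite{CP} showed that every ring isomorphism is then induced by a diffeomorphism. With more stages, affirmative answers have been obtained under restrictions on the fibers or on the twisting. They cover products of projective spaces \cite{CMS} and all Bott manifolds \cite{CHJ}. For fibers of dimension at least two, Higashitani and Tu \cite{HT} treat the cases where both manifolds are Fano, or where one has only the coefficients $0$ and $1$ in its primitive relations.

We consider three stages, with arbitrary twisting.

\begin{theorem}\label{thm:main}
Let $M$ be a generalized Bott manifold of type $(n_1,n_2,n_3)$ with
\begin{equation}\label{eq:range}
n_3<\max(n_1,n_2)\qquad\text{or}\qquad n_3\ge n_1+n_2-2.
\end{equation}
Then every toric manifold $M'$ with $H^*(M')\cong H^*(M)$ is diffeomorphic to $M$. If moreover all $n_i\ge2$, then every such ring isomorphism is induced by a diffeomorphism.
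\end{theorem}

Condition \eqref{eq:range} holds whenever some $n_i\le2$. Thus the problem is settled for all three-stage towers having a fiber $\CP^1$ or $\CP^2$, and in particular for all those of complex dimension at most $8$. Asymptotically, \eqref{eq:range} holds for five sixths of all types. We do not settle the remaining range $\max(n_1,n_2)\le n_3\le n_1+n_2-3$.

The difficulty is that the bundle defining the last stage can have rank far below the dimension of its base. Chern classes do not classify vector bundles of such ranks in general. The main step is to show that they do classify the bundles that we need.

\begin{theorem}\label{thm:bundles}
Let $E$ and $E'$ be sums of $r$ line bundles over a generalized Bott manifold of type $(n,m)$, with $c(E)=c(E')$. If $r\le\max(n,m)$ or $r\ge n+m-1$, then $E\cong E'$ as topological complex vector bundles.
\end{theorem}

Section~\ref{sec:prelim} fixes notation and recalls the results on two-stage towers. Section~\ref{sec:small} treats bundles of small rank, one prime at a time. Section~\ref{sec:corank} treats rank $n+m-1$. Section~\ref{sec:rings} studies ring isomorphisms of three-stage towers, and Section~\ref{sec:proofs} proves the two theorems.

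\section{Generalized Bott manifolds and their cohomology}\label{sec:prelim}

Write $L_\lambda$ for the line bundle with first Chern class $\lambda$. For $E=\bigoplus L_{\lambda_j}$ over $X$ we have
$$H^*(P(E))=H^*(X)[z]\Big/\Big(\prod_j(z+\lambda_j)\Big),$$
where $-z$ is the first Chern class of the tautological bundle. Tensoring $E$ with a line bundle does not change $P(E)$. Hence a generalized Bott manifold has a presentation
\begin{equation}\label{eq:ring}
H^*(B_h)=\Z[x_1,\dots,x_h]/(f_1,\dots,f_h),\qquad f_i=x_i\prod_{j=1}^{n_i}(x_i+\alpha_{ij}),
\end{equation}
where $\alpha_{ij}$ is an integral linear form in $x_1,\dots,x_{i-1}$. We call stage $i$ \emph{untwisted} if all $\alpha_{ij}$ vanish. The stages may be reordered, provided that each $\alpha_{ij}$ still involves only earlier variables. In particular, an untwisted stage may be placed first.

For two stages we use the following model. Let $\Lambda=\Z x\oplus\Z y$ be the character lattice of $T^2$. Given integers $c_0,\dots,c_m$, put
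$$B=(S^{2n+1}\times S^{2m+1})/T^2,$$
where $T^2$ acts by $x$ on the first sphere and by $y+c_jx$ on the $j$th coordinate of the second. This is a $\CP^m$-bundle over $\CP^n$, and
$$H^*(B)=\Z[x,y]/(x^{n+1},g),\qquad g=\prod_{j=0}^m(y+c_jx).$$
Each $\lambda\in\Lambda$ defines a line bundle $L_\lambda$. For an induction in Section~\ref{sec:small} we also allow $m=0$.

\begin{theorem}[{\cite[Theorem 1.1]{CP}}]\label{thm:two}
Any isomorphism between the cohomology rings of two-stage generalized Bott manifolds is induced by a diffeomorphism.
\end{theorem}

\begin{lemma}[{\cite[Lemma 5.2]{CMS}}]\label{lem:CPn}
Sums of line bundles over $\CP^n$ with the same rank and total Chern class are isomorphic.
\end{lemma}

We also use the projective bundle formula
\begin{equation}\label{eq:K}
K(B)=\Z[\Lambda]\Big/\Big((1-e^x)^{n+1},\ \prod_j(1-e^{y+c_jx})\Big).
\end{equation}
This group is torsion-free, so the Chern character is injective. Thus bundles over $B$ with equal ranks and Chern classes are stably isomorphic. They are isomorphic if the rank is at least $n+m$, which is the stable range.

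\section{Sums of line bundles of small rank}\label{sec:small}

Let $E=\bigoplus L_{\lambda_i}$ and $E'=\bigoplus L_{\lambda_i'}$ be bundles over $B$. We call the elements $\lambda_i,\lambda_i'\in\Lambda$ their \emph{weights}, and set
$$s_k=\sum_i\lambda_i^k-\sum_i(\lambda_i')^k\in\Z[x,y]\qquad(k\ge0).$$
For a homogeneous polynomial $f$ of positive degree, call $(E,E')$ \emph{$f$-balanced} if $f$ divides every $s_k$. The case $k=0$ says that the ranks are equal.

\begin{lemma}\label{lem:lines}
Let $\eta,\xi$ be a basis of $\Lambda$, and write $\lambda_i=a_i\eta+b_i\xi$ and $\lambda_i'=a_i'\eta+b_i'\xi$. Then $(E,E')$ is $\xi^\mu$-balanced if and only if
$$\sum_{a_i=a}b_i^{\,l}=\sum_{a_i'=a}(b_i')^l\qquad\text{for all }a\in\Z\text{ and }0\le l<\mu.$$
In particular, this property is preserved by translating all weights by an element of $\Lambda$, and by keeping only the weights in a union of cosets of $\Z\xi$.
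\end{lemma}

\begin{proof}
By the binomial theorem, being balanced means $\sum a_i^kb_i^l=\sum(a_i')^k(b_i')^l$ for all $k\ge0$ and $l<\mu$. The Vandermonde determinant separates the different values of $a$.
\end{proof}

\begin{proposition}\label{prop:balanced}
If $(E,E')$ is $x^{n+1}$-balanced or $g$-balanced, then $E\cong E'$.
\end{proposition}

\begin{proof}
Suppose that the pair is $x^{n+1}$-balanced. Write $E=\bigoplus_aL_{ay}\otimes E_a$, with $E_a$ a sum of line bundles pulled back from $\CP^n$, and similarly for $E'$. By Lemma~\ref{lem:lines}, $E_a$ and $E_a'$ have equal ranks and Chern classes. They are isomorphic by Lemma~\ref{lem:CPn}.

Now suppose that the pair is $g$-balanced, of rank $r$. For a prime $p$, call two bundles \emph{$p$-equivalent} if their classifying maps become homotopic in the localization $BU(r)_{(p)}$. This relation is preserved by pullbacks. It is also preserved by sums and by tensoring with a line bundle, since these operations come from maps between products of classifying spaces.

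Two maps from a finite complex to a simply connected complex of finite type are homotopic if they are homotopic after localization at every prime \cite[Chapter II, \S5]{HMR}. It therefore suffices to prove $p$-equivalence for each $p$. We fix $p$ and argue by induction on $\delta=\max|c_i-c_j|$, for all $n$ and $m$ at once.

If $\delta=0$, then $B=\CP^n\times\CP^m$, and the first paragraph applies with the factors exchanged. Let $\delta>0$. Since $\deg g=m+1$, we have $s_k=0$ for $k\le m$. If $r\le m$, the two lists of weights therefore coincide. So assume $r>m$.

Choose $N\ge n+m$, and let $Y\supset B$ be the tower with the same integers $c_j$ over $\CP^N$. The weights define extensions of $E$ and $E'$ to $Y$. Choose one representative $c$ for each residue class modulo $p$ that occurs among the $c_j$. Let $Y_c\subset Y$ be the projective subbundle given by the coordinates with $c_j\equiv c\pmod p$, and put
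$$A=\bigsqcup_cY_c,\qquad g_c=\prod_{c_j\equiv c}(y+c_jx).$$

\emph{Step 1: $E$ and $E'$ are $p$-equivalent on $A$.}
Let $\overline Y_c$ be the tower over $\CP^N$ defined by the integers $(c_j-c)/p$ with $c_j\equiv c$. Its value of $\delta$ is smaller. Raising the coordinates of $S^{2N+1}$ to the $p$th power and normalizing gives a map $\pi\colon Y_c\to\overline Y_c$. On characters it acts by
$$\bar x\mapsto px,\qquad \bar y\mapsto y+cx.$$
Let $\Lambda_c$ be the lattice spanned by $px$ and $y+cx$. Grouping the weights into cosets $\nu+\Lambda_c$ gives
$$E|_{Y_c}=\bigoplus_\nu L_\nu\otimes\pi^*E_\nu,\qquad E'|_{Y_c}=\bigoplus_\nu L_\nu\otimes\pi^*E_\nu'.$$
Every linear factor of $g_c$ lies in $\Lambda_c$. Applying Lemma~\ref{lem:lines} to each distinct factor, we see that $(E_\nu,E'_\nu)$ is balanced for the polynomial $\bar g$ of $\overline Y_c$. These pairs are $p$-equivalent by induction, which proves the claim.

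\emph{Step 2: the homotopy extends over the $2N$-skeleton of $Y$.}
For $k\le N$, the restriction $H^{2k}(Y;\Z/p)\to H^{2k}(A;\Z/p)$ is the degree $k$ part of
$$(\Z/p)[x,y]/(g)\longrightarrow\bigoplus_c(\Z/p)[x,y]/(g_c).$$
It is injective, because the $g_c$ are pairwise coprime modulo $p$. For $k\ge m$ it is bijective, because both sides have dimension $m+1$. Hence restriction with $\Z_{(p)}$-coefficients is split injective for $k\le N$, and bijective for $m\le k\le N$.

Both $Y$ and $A$ have only even cells. For every $\Z_{(p)}$-module $\Pi$ and every $i\le2N$, it follows that
$$H^i(Y,A;\Pi)=0\quad\text{unless $i$ is odd and }i<2m.$$
The obstructions to extending the homotopy lie in $H^i(Y,A;\pi_i(BU(r))_{(p)})$. Since $\pi_i(BU(r))=0$ for odd $i<2r$, all these groups vanish for $i\le2N$.

Finally, $B$ has real dimension at most $2N$, so its inclusion in $Y$ deforms into the $2N$-skeleton. Thus $E$ and $E'$ are $p$-equivalent on $B$.
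\end{proof}

The set $A$ is the fixed set of a fiberwise action of $\Z/p$. The cohomological calculation in Step 2 is an explicit case of the classical localization theorem of Smith theory.

\section{Sums of line bundles of corank one}\label{sec:corank}

In this section $r=n+m-1$ and $n,m\ge2$. Thus $r\ge3$, and $B$ has real dimension $2r+2$. We begin with two lemmas.

\begin{lemma}\label{lem:common}
Let $E$ and $E'$ be stably isomorphic bundles of rank $r$ over $B$. If $r$ is odd, or if they contain isomorphic line subbundles, then $E\cong E'$.
\end{lemma}

\begin{proof}
The bundles give two lifts of one map $B\to BU$ to $BU(r)$. The fiber is
$$U/U(r)\simeq S^{2r+1}\cup_{r\eta}e^{2r+3}\cup\cdots,$$
where $\eta$ is the Hopf map. As $B$ has only even cells, the only obstruction to a vertical homotopy has coefficients in $\pi_{2r+2}(U/U(r))$. This group is zero for odd $r$, and is $\Z/2$, generated by $\eta$, for even $r$.

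Let $r$ be even. After tensoring, we may assume that the common subbundle is trivial, so that both lifts come from $BU(r-1)$. There they are vertically homotopic off the top cell, because $\pi_{2r}(U/U(r-1))=0$. In the fibration
$$S^{2r-1}\to U/U(r-1)\to U/U(r),$$
the boundary map sends the bottom class to $\eta$, and hence sends $\eta$ to $\eta^2\ne0$. So the map on $\pi_{2r+2}$ from total space to base is zero, and the remaining obstruction vanishes in $BU(r)$.
\end{proof}

\begin{lemma}\label{lem:section}
Let $W$ be a sum of $r$ line bundles over $B$ with $c_r(W)=0$. Then $W$ has a nowhere zero section in each of the following cases:
\begin{enumerate}
\item $w_2(W)\ne w_2(B)$;
\item some weight of $W$ lies in $2\Lambda$;
\item $W=W'\oplus L$, where $L$ is a line bundle and $c_{r-1}(W')$ is divisible by $8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $r\ge3$, such a section exists if and only if the zero surface $F$ of a transverse section is trivial in the normal bordism group $\Omega_2(B;W-TB)$; see \cite[\S\S3, 9]{Ko}. The class of $F$ maps to zero in $H_2(B)$. By the Atiyah--Hirzebruch spectral sequence, the kernel of this map is zero if $w_2(W)\ne w_2(B)$. Otherwise it is $\Z/2$, detected by the Arf invariant of the induced spin structure on $F$. This proves (1).

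For (2), we may assume that the weight is nonzero. Write it as $2^k\mu$, with $k\ge1$ and $\mu\notin2\Lambda$, and let $W_0$ be obtained by replacing it with $\mu$. Then $c_r(W_0)=0$ and $w_2(W_0)\ne w_2(W)$. By (1), one of $W_0$ and $W$ has a nowhere zero section. The $2^k$th power map turns such a section of $W_0$ into one of $W$.

For (3), we may assume $w_2(W)=w_2(B)$. Take $F$ inside the zero set $\Sigma^4$ of a transverse section of $W'$. Then $F$ is characteristic in $\Sigma$, and $F\cdot F=c_r(W)c_1(L)[B]=0$. The signature theorem gives
$$3\sigma(\Sigma)=\big(p_1(B)-p_1(W)\big)\,c_{r-1}(W')[B].$$
The first factor is even, since $p_1\equiv w_2^2\pmod 2$. Hence $16$ divides $\sigma(\Sigma)$. Rokhlin's formula $\operatorname{Arf}(F)\equiv(\sigma(\Sigma)-F\cdot F)/8\pmod2$, see \cite[Chapter XI]{Ki}, now shows that the obstruction vanishes.
\end{proof}

Power maps on line bundles are used in a similar way in the Kreck--Traving argument for complete intersections \cite{Kr}.

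\begin{proposition}\label{prop:corank}
Sums $E,E'$ of $r=n+m-1$ line bundles over $B$ with $c(E)=c(E')$ are isomorphic.
\end{proposition}

\begin{proof}
For a weight $\lambda$ of $E$, put $W=E'\otimes L_{-\lambda}$. Then $c_r(W)=0$. By Lemma~\ref{lem:common} we may assume that $r$ is even, and it suffices to find a nowhere zero section of $W$ for one $\lambda$. By Lemma~\ref{lem:section} we may also assume that $w_2(W)=w_2(B)$, and that no weight of $E$ is congruent modulo $2$ to a weight of $E'$. We shall verify condition (3) of that lemma.

The element $\Phi=\sum e^{\lambda_i}-\sum e^{\lambda_i'}$ lies in the ideal in \eqref{eq:K}. At a character $\chi\colon\Lambda\to\{\pm1\}$, the generators of this ideal take values in $\{0,2^{n+1}\}$ and $\{0,2^{m+1}\}$, respectively. Also
$$|\Phi(\chi)|\le2r<2^{\max(n,m)+1}.$$
Let $\rho=x$ if $m\ge n$, and let $\rho$ be any of the $y+c_jx$ if $n>m$. Then $\Phi$ vanishes at the nontrivial character with $\chi(\rho)=1$.

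It follows that each coset of $\{0,\rho\}$ in $\Lambda/2\Lambda$ contains as many weights of $E$ as of $E'$. Call these numbers $a\ge b$, so that $a+b=r$. Within a coset, $E$ and $E'$ occupy different classes. The other two nontrivial characters therefore give the values $\pm2(a+b)$ and $\pm2(a-b)$, and both are divisible by $2^{\min(n,m)+1}$. Hence
\begin{equation}\label{eq:div}
2^{\min(n,m)}\mid r,\qquad a\text{ and }b\text{ are even}.
\end{equation}

Take $\lambda$ in the coset with $a$ weights. Modulo $2$, exactly $a$ weights of $W$ equal $\rho$, and the other $b$ equal one another. Thus $w_2(B)=w_2(W)=0$. Since $c_1(B)=(n+1+\sum c_j)x+(m+1)y$ and $r$ is even, we conclude that $m$ is odd, $n$ is even, and $\sum c_j$ is odd. Write the weights of $W$ as $\alpha_jx+\beta_jy$.

\smallskip
(I) \emph{Suppose $m>n$.} By \eqref{eq:div}, $a\ge2^{n-1}\ge n$. In $P(x)=\prod(\alpha_jx+\beta_j)$, the coefficient of $x^i$ is divisible by $2^{a-i}$ for $i\le a$, and that of $x^a$ is odd. The equation $c_r(W)=0$ gives
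$$P(x)\equiv g(x,1)Q(x)\pmod{x^{n+1}},\qquad\deg Q\le n-2.$$
As $g(0,1)=1$, comparison of the coefficients up to $x^{n-2}$ shows that $2^{a-n+2}$ divides $Q$. It then divides all coefficients of $P$ up to $x^n$. This forces $a>n$, so these coefficients are divisible by $8$.

If $b>0$, remove from $W$ a summand with $\beta_j$ odd. Its factor in $P$ is a unit of $\Z_{(2)}[x]/(x^{n+1})$, so condition (3) holds. If $b=0$, remove any summand. The coefficients of the remaining product up to $x^n$ are divisible by $2^{r-1-n}=2^{m-2}$, which suffices when $m\ge5$.

There remains the case $(n,m,r)=(2,3,4)$, with all $\alpha_j$ odd and all $\beta_j$ even. Here $Q=\prod\beta_j$. If $Q=0$ for some choice of $\lambda$, then three of the $\beta_j$ vanish, and their summands form a bundle $W'$ with $c_3(W')=0$.

Otherwise $\sum(\alpha_j/\beta_j)^2$ is an integer for every $\lambda$. A sum of four squares of $2$-adic integers, not all even, is not divisible by $8$. Hence $\beta_j\equiv2\pmod4$ for all $j$ and all $\lambda$. After a common translation, the degrees of $E$ and $E'$ on a fiber $\CP^3$ are then $2u_i$ and $2u_i'$, with $u_i$ even and $u_i'$ odd. Equality of Chern classes makes $\sum t^{u_i}-\sum t^{u_i'}$ divisible by $(1-t)^4$. Its value at $t=-1$ is $8$, a contradiction.

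\smallskip
(II) \emph{Suppose $n>m$.} Put $x=1$ and factor $g=g_0g_1$ according to the parity of $c_j$. Both factors have odd degree, hence degree at most $m$. In particular, the discussion above applies to both $\rho\equiv y$ and $\rho\equiv x+y$. So $W$ has $r/2$ weights in each of these two classes. We have
$$\Z_{(2)}[y]/(g)\cong\Z_{(2)}[y]/(g_0)\times\Z_{(2)}[y]/(g_1),$$
and it suffices to check divisibility by $8$ in each factor.

Consider a product of $k$ linear polynomials congruent to $y$ modulo $2$. In its remainder modulo $g_0$, the coefficient of $y^i$ is divisible by $2^{k-i}$, as the substitution $y=2y'$ shows. Hence the remainder is divisible by $2^{k+1-\deg g_0}$. The same holds for $g_1$, with $y+1$ in place of $y$.

After removing any summand, $c_{r-1}(W')$ is therefore divisible by $2^{r/2-m}$. By \eqref{eq:div} this suffices, unless $m=3$ and $r=8$.

In that case $n=6$, and we may assume $\deg g_0=3$ and $\deg g_1=1$. Remove a summand of weight congruent to $x+y$. Modulo $g_1$, the remaining product is divisible by $2^3$. Modulo $g_0$, the product of all eight weights has a remainder of degree at most one, because $c_8(W)=0$. This remainder is divisible by $2^{4-1}$, and the removed factor is a unit modulo $g_0$. So condition (3) holds again.
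\end{proof}

\section{Ring isomorphisms of three-stage towers}\label{sec:rings}

Let $M$ and $M'$ be three-stage generalized Bott manifolds, and let $\varphi\colon H^*(M')\to H^*(M)$ be a ring isomorphism. Primes refer to the presentation \eqref{eq:ring} of $M'$. Write $M=P(E)\to B$ and $M'=P(E')\to B'$ for the last stages. We say that $\varphi$ \emph{preserves the base} if $\varphi(H^2(B'))=H^2(B)$.

The next lemma uses conjugation and tensoring as in the two-stage case \cite{CMS,CP}.

\begin{lemma}\label{lem:base}
If $\varphi$ preserves the base, there is a sum of line bundles $E''$ over $B$, with the same rank and Chern classes as $E$, such that $\varphi$ is induced by a diffeomorphism whenever $E''\cong E$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:two}, we may identify $B'$ with $B$ so that $\varphi$ is the identity on $H^*(B)$. The ranks of $E$ and $E'$ agree, and $\varphi(x_3')=\pm x_3+\beta$ with $\beta\in H^2(B)$.

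Replacing $E'$ by its conjugate, or by its tensor product with a line bundle, does not change the smooth bundle $P(E')$. The first operation changes the sign of the tautological class, and the second translates it. We thus obtain a sum of line bundles $E''$ with $M'=P(E'')$, for which $\varphi$ matches the tautological classes. The monic relations of $H^*(P(E))$ and $H^*(P(E''))$ over $H^*(B)$ then coincide, so $c(E'')=c(E)$. The projectivization of a smooth isomorphism $E\to E''$ induces $\varphi$.
\end{proof}

The following lemma is the three-stage case of \cite[Lemma 3.6]{HT}. We include the argument of Higashitani and Tu, which is short in this case.

\begin{lemma}\label{lem:leaf}
Suppose that all fibers have dimension at least two. After reordering the stages, $\varphi(x_1')=\pm x_1$ and $\varphi$ preserves the base. The first assertion also holds for two-stage towers.
\end{lemma}

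\begin{proof}
Let $d$ be the least integer such that $\ell^d=0$ for some nonzero $\ell\in H^2(M;\Q)$. Then $d\le n_k+1$ for every untwisted stage $k$. Take such an $\ell$, and let $x_i$ be the last variable in it, with coefficient $a\ne0$. We work in $H^*(B_i;\Q)$.

Suppose that some $\alpha_{ij}\ne0$. Then $\alpha_{ij}$ restricts nontrivially to some $\CP^{n_k}\subset B_{i-1}$ with $k$ untwisted. Indeed, for $i=2$ take $B_1$. For $i=3$, take one of the two factors if the second stage is untwisted, and one of the coordinate sections otherwise.

Restricting $\ell^{n_k+1}=0$ to the bundle over this projective space, we find that a polynomial $(at+b)^{n_k+1}-C$ is divisible by a product of $n_i+1\ge3$ real linear factors, not all with the same root. This is impossible. For $C=0$ the polynomial has only one root, and for $C\ne0$ it has at most two real roots, both simple.

So stage $i$ is untwisted. The coefficient of $x_i^{d-1}$ in $\ell^d$ now shows that $\ell=ax_i$. The same holds for $M'$. Hence $\varphi$ matches the classes of two untwisted stages up to sign, and we place these first.

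This argument also applies to two stages. Apply it to the quotients by $x_1$ and $x_1'$. A stage that is untwisted in the quotient is twisted only by the first stage, so it may be placed second.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:bundles}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
The differences of the elementary symmetric functions of the weights lie in $(x^{n+1},g)$ and have degree at most $r$. They are therefore divisible by $g$ if $r\le n$, and by $x^{n+1}$ if $r\le m$. By Newton's identities, the same is true of all $s_k$. So Proposition~\ref{prop:balanced} covers $r\le\max(n,m)$.

If $r=n+m-1>\max(n,m)$, then $n,m\ge2$ and Proposition~\ref{prop:corank} applies. Finally, $r\ge n+m$ is the stable range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ring $H^*(M';\Q)$ is a complete intersection, and it is the quotient of the Stanley--Reisner ring of $M'$ by a regular sequence. Hence the Stanley--Reisner ring is a complete intersection too, so the primitive collections of $M'$ are pairwise disjoint. By \cite[Corollary 4.4]{Ba}, such a toric manifold is a generalized Bott manifold. It has three stages, and the degrees of the relations show that it has the same fiber dimensions as $M$ up to order.

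We use the given isomorphism $\varphi$ to identify the two polynomial rings in \eqref{eq:ring} and their ideals.

\smallskip
(I) \emph{Suppose that all $n_i\ge2$.} Reorder the stages as in Lemma~\ref{lem:leaf}, and take $E$ and $E''$ as in Lemma~\ref{lem:base}. If the original third stage of $M$ is still last, then $E''\cong E$ by \eqref{eq:range} and Theorem~\ref{thm:bundles}.

Otherwise, all weights of $E$ are multiples of the class $x$ of an untwisted stage of $B$. Since $H^*(B)$ has no quadratic relation, $E$ and $E''$ have the same sum of squares of weights as a polynomial in $x,y$. The coefficient of $y^2$ shows that the weights of $E''$ are also multiples of $x$. So $E''\cong E$ by Lemma~\ref{lem:CPn}. In both cases $\varphi$ is induced by a diffeomorphism.

\smallskip
(II) \emph{Suppose that some $n_i=1$.} Then \eqref{eq:range} holds in every order of the stages. By Lemma~\ref{lem:base} and Theorem~\ref{thm:bundles}, any isomorphism preserving the base is induced by a diffeomorphism. We first prove the following.

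\smallskip
\emph{Claim. If $f_i$ and $f_k'$ are proportional quadratic forms of rank two, then $M$ and $M'$ are diffeomorphic.}

\smallskip
Write $f_i=x_i(x_i+\alpha)$ and $f_k'=x_k'(x_k'+\alpha')$, with $\alpha,\alpha'\ne0$. Then $i,k\ge2$. If $i=k=2$, the linear factors span both $H^2(B;\Q)$ and $H^2(B';\Q)$, so $\varphi$ preserves the base.

By symmetry we may now assume $i=3$. All four linear factors are primitive. After exchanging the two factors of $f_3$ if necessary, we have $x_k'=\pm x_3$ and $x_k'+\alpha'=\pm(x_3+\alpha)$. Let $B''$ be the two-stage tower obtained from $M'$ by deleting stage $k$ and setting $x_k'=0$. Reduction modulo $x_3$ gives an isomorphism $H^*(B'')\cong H^*(B)$ that sends $\alpha'$ to $\pm\alpha$. By Theorem~\ref{thm:two},
$$M=P(\CC\oplus L_\alpha)\ \cong\ M'':=P(\CC\oplus L_{\alpha'})\to B''.$$
This diffeomorphism preserves the pair of coordinate sections, so it matches the quadratic relations of the last stages.

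If $k=3$, then $M''=M'$. If $k=2$, then $\alpha'$ is a multiple of $x_1'$, so the last two stages of $M''$ may be exchanged. The case $i=k=2$ then applies to $M''$ and $M'$. This proves the claim.

\smallskip
Suppose that exactly one fiber is $\CP^1$. The quadratic relation is then unique up to sign. If it has rank two, the claim applies. If it has rank one, its stage is untwisted in both towers, and we place it first, so that $x_1'=\pm x_1$. By the two-stage case of Lemma~\ref{lem:leaf}, applied modulo $x_1$, the map $\varphi$ preserves the base after reordering.

Suppose that exactly two fibers are $\CP^1$, at stages $i$ and $j$. The quadratic relations form a pencil spanned by the coprime forms $f_i$ and $f_j$. If the whole pencil involves only a two-dimensional space of linear forms, this space is spanned by $x_i$ and $x_j$. These stages may then be placed first and second. The same holds for $M'$, so $\varphi$ preserves the base.

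Otherwise the conics of the pencil have neither a common line nor a common singular point. Their determinant is then a nonzero binary cubic, and a member of rank one is a multiple root. Each tower supplies two distinct singular members. If the pencil has no member of rank one, these two pairs share a member of rank two. If it has one, there are just two singular members, and the other has rank two. The claim applies in either case.

If all three fibers are $\CP^1$, then $M$ and $M'$ are Bott manifolds with isomorphic cohomology rings, and hence are diffeomorphic by \cite{CMS,CHJ}.
\end{proof}

\end{document}
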